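\documentclass[aps,prx,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\def\ket#1{|#1\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Measurement-Device-Independent Quantum Digital Signatures Beyond the Noise Limit of Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum digital signatures (QDS) protect messages against forging and repudiation without computational assumptions, and their measurement-device-independent (MDI) form needs no trusted detectors. With single-photon BB84 signals, the MDI-QDS protocol of Puthoor \emph{et al.} tolerates an error rate of 11\%. Schemes that first distil a secret key can reach 20\%, and it was recently proved that no classical post-processing yields a key at or above that rate. We present an MDI-QDS protocol, using the same signals and classical channels, which is secure against general coherent attacks at every error rate below 20.2\%, and we give finite-size bounds. With six-state signals it tolerates 27.86\%, while the limit for key is 27.64\%. Signatures are therefore possible from data out of which no secret key can be distilled. This is a result of principle, since the signatures we obtain above the key threshold are far too long for experiments. The method also disproves a conjecture of Khatri and L\"utkenhaus on symmetric extendibility.
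\end{abstract}

\maketitle

\section{Introduction}

A digital signature convinces a recipient that a message came from its sender, and also that a second recipient will accept the message if it is passed on. Quantum digital signatures (QDS)~\cite{GC} give these guarantees against adversaries of unlimited computational power. They can be built from the components of quantum key distribution (QKD)~\cite{Wallden}, and the quantum channels need not be trusted~\cite{Amiri,YinFu}. Puthoor \emph{et al.}~\cite{Puthoor} removed the trust in the detectors too, by basing a signature scheme on measurement-device-independent QKD (MDI-QKD)~\cite{Lo,Curty}.

Later work has mainly improved efficiency and scope. Universal hashing allows long messages to be signed with short secret keys~\cite{Abidin,YinNSR,Grasselli} or with partly secret ones~\cite{Li}. New post-processing has raised signature rates~\cite{Qin1,Qin2}, and a device-independent scheme has been proposed~\cite{Bian}. All schemes for untrusted channels that we know of derive their security from a secret key, or from an entropy bound that would allow a key to be distilled. Their noise tolerance is thus limited by that of QKD.

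That limit is now known exactly. Two-way post-processing gives key at error rates below $20\%$ for BB84, and below $(5-\sqrt5)/10\approx27.64\%$ for the six-state protocol~\cite{GL,Chau}. Sun, Bhatti and Elkouss~\cite{SBE}, Mishra and Senthilkumar~\cite{MS}, and Shi \emph{et al.}~\cite{Shi} have shown that no classical post-processing does better. It is natural to ask whether signatures obey the same limit. Refs.~\cite{Amiri,Puthoor} observed that signatures can tolerate somewhat more noise than \emph{practical} QKD. That advantage, however, comes from the inefficiency of practical error correction. With ideal error correction their security condition is the condition for a positive one-way key rate, which for single photons fails at $11\%$.

In this paper, we show that signatures do not obey the limit. We give an MDI-QDS protocol that is secure for all BB84 error rates below $20.2\%$, and for six-state error rates up to $27.86\%$. To our knowledge it is the first signature scheme that works on data from which key distillation is provably impossible. It is known from classical cryptography that authentication and signatures depend on the adversary's inability to \emph{simulate} the sender~\cite{MW,FWW,NPSW}. Our contribution is a test, built from a non-uniformly weighted error-correcting code, on which a quantum adversary fails to simulate the sender even though she knows enough to prevent any key agreement.

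\section{The protocol}

We work in the three-party model of Ref.~\cite{Puthoor}. Alice signs, and Bob and Charlie receive. Each party sends photons to an untrusted relay, Eve. Alice has an authenticated public channel to each recipient, and Bob and Charlie have a secret authenticated channel between them. At most one party is dishonest, and that party may control the relay. The sources emit single photons. We describe how to sign one bit. Messages of a fixed length are signed bit by bit with fresh keys.

The two stages below follow Refs.~\cite{Wallden,Amiri,Puthoor}, except that key elements are words and the mismatch count is replaced by a general penalty. A \emph{test} consists of a set $\cW\subseteq\{0,1\}^n$, a probability distribution $a$ on $\cW$, and a penalty $\varphi:\cW\times\{0,1\}^n\to[0,1]$. The \emph{plain test}, used in Ref.~\cite{Puthoor}, has $n=1$, uniform $a$, and $\varphi(\sigma,\eta)=\sigma\oplus\eta$. We write $d(\cdot,\cdot)$ for the Hamming distance.

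\subsection{Distribution stage}

\noindent(1) For each message $m\in\{0,1\}$ and each recipient, Alice runs the key generation protocol (KGP) of Sec.~\ref{sec:kgp}. Each of the four runs leaves her with words $\xi_1,\dots,\xi_L\in\cW$, where $L$ is even. The recipient obtains noisy copies $\eta_1,\dots,\eta_L$, which form his key. If a run aborts, so does the protocol.

\noindent(2) For each $m$, each recipient picks $L/2$ elements of his key at random. He sends them, with their positions, to the other recipient over the secret channel, and does not use them again. Bob and Charlie now hold complementary halves of both keys.

\subsection{Messaging stage}

\noindent(1) Alice sends Bob $m$ together with her $2L$ words for $m$.

\noindent(2) Bob checks that the declared words $\sigma_j$ lie in $\cW$. On each of his two halves he computes the mean of $\varphi(\sigma_j,\eta_j)$. He accepts if both means are at most $s_a$.

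\noindent(3) Bob forwards the message and the words to Charlie.

\noindent(4) Charlie makes the same checks on his own halves, with a threshold $s_v>s_a$.

\section{Measurement-device-independent key generation protocol}
\label{sec:kgp}

Besides the test, the KGP depends on a tolerated error rate $q<1/3$, a margin $\mu>0$ and a group length $\ell$. Let $N=\ell\lceil 2nL(1-q)^{-\ell}\rceil$. We describe the run between Alice and Charlie.

\noindent(1) {\bf State preparation:} In each of a fixed number of rounds, both parties choose a basis, $Z$ or $X$, and a bit uniformly at random. They send the corresponding BB84 states to Eve.

\noindent(2) {\bf Measurement:} For every round, Eve announces either a Bell state or a failure.

\noindent(3) {\bf Sifting:} The parties then reveal their bases and keep the successful rounds in which these agree. Charlie flips his bits as the announced Bell states require~\cite{Lo,Puthoor}. They select at random $2N$ rounds with basis $Z$ and $N$ with basis $X$, aborting if there are too few. A random half of the selected $Z$ rounds, taken in random order, are the \emph{code rounds}.

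\noindent(4) {\bf Parameter estimation:} They compare their bits in the other selected rounds. They abort if the error fraction in either basis exceeds $q-\mu$.

\noindent(5) {\bf Advantage distillation~\cite{Maurer}:} The code rounds are cut into groups of $\ell$. For each group Alice announces the XOR of its first bit with each of its other bits. Charlie announces the groups for which he finds the same values. They keep the first bits of the first $nL$ such groups, aborting if there are fewer.

\noindent(6) {\bf Encoding:} The kept bits are cut into $L$ blocks of length $n$. For block $j$, Alice draws $\xi_j$ from $a$ and announces its XOR with her block. Charlie adds this announcement to his block. He obtains $\eta_j=\xi_j\oplus\tau_j$, where $\tau_j$ is the error pattern of the block.

\medskip
Our strategy is to bound the forger's penalty directly, without passing through an entropy. We first reduce a general attack to a problem about one block.

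Let $p=(p_{tk})$ be a distribution of a bit error $t\in\{0,1\}$ and a phase error $k\in\{0,1\}$. Call $p$ \emph{admissible} if $e_Z=p_{10}+p_{11}$ and $e_X=p_{01}+p_{11}$ are both at most $q$. Put $c_t=(p_{t0}-p_{t1})/(p_{t0}+p_{t1})$, with $c_t=0$ if the denominator vanishes. The \emph{block experiment} for $p$ is as follows. A word $\xi$ is drawn from $a$. The $n$ bits of $\tau$ are drawn independently, with odds $\Pr(1)/\Pr(0)=[e_Z/(1-e_Z)]^\ell$. Eve receives $\tau$ and the state $\bigotimes_i\ket{\chi_{\tau_i,\xi_i}}$, where the unit vectors $\chi$ satisfy
\begin{equation}
\langle\chi_{t,0}|\chi_{t,1}\rangle=c_t^{\,\ell}.
\end{equation}
She makes a measurement and declares a word $\sigma\in\cW$.

Let $F$ be a lower bound on her mean penalty $\mathbb{E}\,\varphi(\sigma,\xi\oplus\tau)$, valid for all admissible $p$ and all measurements. Let $E$ be an upper bound on Alice's mean penalty $\mathbb{E}\,\varphi(\xi,\xi\oplus\tau)$ when $e_Z$ equals the error rate $Q$ of the honest link.

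\begin{proposition}\label{prop:red}
Suppose that Alice and Charlie are honest, and that Eve is given a random half of Charlie's key and declares words for the other half. For any attack and any $s<F$, the probability that the KGP does not abort and her mean penalty on that other half is at most $s$ is bounded by
\begin{equation}
4e^{-N\mu^2/2}+2(N+1)^6e^{-L(F-s)^2}.
\end{equation}
\end{proposition}
The proof is in Appendices~\ref{app:est} and~\ref{app:red}. It remains to find tests with $E<F$. For admissible $p$ we have $c_0=1-2p_{01}/(1-e_Z)\ge(1-3q)/(1-q)$. The odds of an error are therefore at most $R$, and the overlap $c_0^\ell$ is at least $\gamma$, where
\begin{equation}\label{eq:Rg}
R=\Big(\frac{q}{1-q}\Big)^{\ell},\qquad \gamma=\Big(\frac{1-3q}{1-q}\Big)^{\ell}.
\end{equation}

Consider the plain test first. Two equally likely pure states with overlap $c$ are confused with probability at least $(1-\sqrt{1-c^2})/2$~\cite{Helstrom}. For $\ell=1$ the mean of $c_t$ is $1-2e_X$, so concavity lets us take
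\begin{equation}\label{eq:plain}
F=\tfrac12-\sqrt{q(1-q)},\qquad E=Q.
\end{equation}
Then $E<F$ can be arranged for all $Q<(2-\sqrt2)/4\approx14.6\%$, the value familiar from individual attacks on BB84~\cite{Fuchs}. For general $\ell$ we can take $F=\gamma^2/[4(1+R)]$ and $E=R/(1+R)$, so it suffices that $4R<\gamma^2$. This holds for large $\ell$ exactly when $q<1/5$. The threshold of QKD thus corresponds to $R=\gamma^2$, and the next test goes past it.

\begin{proposition}\label{prop:code}
Let $R>0$ and $0<\gamma<1$ satisfy
\begin{equation}\label{eq:cond}
R\le\tfrac54\,2^{-34},\qquad R^4\le13\,\gamma^8 .
\end{equation}
There are a test with $n=2^{18}$ and numbers $E<F$ with the following property. In every block experiment with error odds at most $R$ and with $c_0^\ell\ge\gamma$, Alice's mean penalty is at most $E$ and Eve's is at least $F$.
\end{proposition}

The test is constructed in Appendix~\ref{app:code}, and the idea is as follows. Alice uses the words of a code with minimum distance 8, together with the words at distance 4 from the code. Each of the latter is 256 times as likely as a codeword. A forger who wants to imitate Alice must therefore resolve most of the ambiguity between a codeword and such a neighbour in favour of the neighbour. But two codewords at distance 8 have 70 neighbours in common. These 70 outcomes add coherently, and they imply an overlap between Eve's two states that is far larger than the true overlap $\gamma^8$. She can cancel the excess only by making some kind of mistake more often than Alice does, and the penalty detects this.

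The values $q=0.202$ and $\ell=17$ satisfy~\eqref{eq:cond}, as we check in Appendix~\ref{app:num}.

\section{Security analysis}

We now bound the three ways in which the signature protocol can fail. Suppose $\Delta=F-E>0$, and set $s_a=E+\Delta/4$ and $s_v=F-\Delta/4$. We use Hoeffding's inequality~\cite{Hoeffding}: the mean of $M$ samples from $[0,1]$, drawn independently or without replacement, deviates from its expectation by $\delta$ or more in a given direction with probability at most $e^{-2M\delta^2}$.

\emph{(a) Robustness.} On an honest link, let the sifted bits disagree independently with probability $Q\le q-2\mu$. Let $\varepsilon_S$ be the probability of an abort in step (3). For any fixed nonzero detection probability, $O(N)$ rounds make $\varepsilon_S$ exponentially small in $N$. Step (4) aborts with probability at most $2e^{-2N\mu^2}$. The expected number of groups passing step (5) is at least $2nL$, so by the Chernoff bound that step aborts with probability at most $e^{-nL/4}$. The penalties of the blocks are independent, with mean at most $E$. There are four runs and four halves to check, so
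\begin{align}
\Pr(\text{Honest failure})\le4\big(&\varepsilon_S+2e^{-2N\mu^2}+e^{-nL/4}\nonumber\\
&+e^{-L\Delta^2/16}\big).\label{eq:rob}
\end{align}

\emph{(b) Security against repudiation.} The argument is that of Refs.~\cite{Wallden,Amiri}. Let Alice choose both keys and her declaration freely. This fixes $L$ penalties for each key, and she does not know how they are divided between the recipients. If Bob accepts and Charlie rejects, then for one of the keys the mean on Charlie's half exceeds the mean on Bob's half by more than $\Delta/2$. It then exceeds the mean over the whole key by more than $\Delta/4$. Hence
\begin{equation}\label{eq:rep}
\Pr(\text{Repudiation})\le2e^{-L\Delta^2/16}.
\end{equation}

\emph{(c) Security against forging.} Suppose that Bob controls the relay and wants Charlie to accept a message $m$ that Alice has not signed. He must pass the check on the half of Charlie's own key for $m$ that Charlie kept. The other three runs, and a genuine signature on the other message, use independent randomness and can be counted as part of Eve's system. Proposition~\ref{prop:red} with $s=s_v$ gives
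\begin{equation}\label{eq:forge}
\Pr(\text{Forge})\le4e^{-N\mu^2/2}+2(N+1)^6e^{-L\Delta^2/16}.
\end{equation}
The same bound holds for Charlie and for an outsider.

Since $N$ grows linearly with $L$, we obtain our main result by taking $q=0.202$, $\ell=17$, $\mu=(q-Q)/2$ and the test of Proposition~\ref{prop:code}. The small changes needed for six-state signals are given in Appendix~\ref{app:num}.

\begin{theorem}\label{thm}
For single-photon BB84 signals and every error rate $Q<20.2\%$, the protocol has parameters for which it uses $O(L)$ signals and the probabilities of honest failure, repudiation and forging decay exponentially in $L$. The last two bounds hold against general coherent attacks with an untrusted relay. The same is true for six-state signals and $Q\le27.86\%$.
\end{theorem}

\section{Comparison to MDI-QKD}

For single photons, the security condition of Ref.~\cite{Puthoor} becomes $1-2h(Q)>0$, with $h$ the binary entropy. This gives $Q<11.0\%$. Table~\ref{tab} compares it with the other thresholds.

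\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
 & BB84 & Six-state\\ \hline
MDI-QDS of Ref.~\cite{Puthoor} & 11.0\% & -- \\ \hline
Plain test, $\ell=1$, Eq.~\eqref{eq:plain} & 14.6\% & -- \\ \hline
Exact limit for secret key~\cite{SBE,MS,Shi} & 20\% & 27.64\% \\ \hline
Signatures, Theorem~\ref{thm} & 20.2\% & 27.86\% \\ \hline
Intercept-resend limit & 25\% & 33.3\% \\ \hline
\end{tabular}
\caption{Tolerable error rates for single-photon signals and classical post-processing, with equal error rates in all bases.}
\label{tab}
\end{table}

The limit for key is the following theorem~\cite{MS,SBE}. Let $1/5\le Q\le1/4$. Suppose that Eve applies the Pauli operators $I,X,Z,Y$ to each signal with probabilities $1-2Q,\,Q,\,Q,\,0$, and keeps the purifying system. Suppose also that the bases are announced and no secret is shared in advance. Then every classical two-way protocol, acting on any number of BB84 rounds, has secrecy and correctness errors with
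\begin{equation}\label{eq:nokey}
\epsilon_{\rm sec}+4\epsilon_{\rm cor}\ge\tfrac12 .
\end{equation}
The same holds for the six-state protocol under depolarising noise with $(5-\sqrt5)/10\le Q\le1/2$. Preshared randomness does not lead to a positive net key rate either~\cite{Shi}.

An MDI relay can carry out this attack on Alice's photon and then measure honestly, so~\eqref{eq:nokey} applies to our links. The secret channel between Bob and Charlie does not change this, because the would-be forger is one of its ends. For $20\%\le Q<20.2\%$, Alice and Charlie can thus agree on no key that is secret from Bob, and every signature scheme that needs such a key fails. Our protocol remains secure on the same data. We stress that the comparison is between tasks performed with the same signals. If further states or quantum operations are available, key can be obtained at higher error rates~\cite{SunY,Shi}, and the six-state column shows that a separation persists when all three bases are used under depolarising noise.

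No signature scheme can use BB84 data at $Q=25\%$. There the relay can measure Alice's photon in a random basis and resend it, the attack that also rules out key~\cite{CLL}. Given the relay's record and all the messages that Bob sees, Alice's and Charlie's data are independent. Bob can then sample a fresh copy of Alice's data from its conditional distribution and sign with it.

\section{Discussion}

The plain test gives signatures of ordinary length. For example, take $Q=12\%$, where Ref.~\cite{Puthoor} gives no security, with $q=12.5\%$, $\mu=0.25\%$ and $\ell=1$. Equation~\eqref{eq:plain} gives $\Delta>0.049$. With $L=4\times10^6$ and $\varepsilon_S\le10^{-11}$, the bounds \eqref{eq:rob}--\eqref{eq:forge} are all below $10^{-10}$.

The test of Proposition~\ref{prop:code} is another matter. Our crude estimate of its gap is only $\Delta\ge2^{-406}$, so Theorem~\ref{thm} settles what is possible and does not offer a practical scheme above $20\%$. At low noise, hashing schemes~\cite{YinNSR,Li,Grasselli} remain far more efficient. We have also treated only single-photon sources, whereas Ref.~\cite{Puthoor} covers weak coherent pulses as well. The proof uses the source through bounds on the numbers of bit and phase errors, which decoy states can supply~\cite{Curty}, but we have not carried out that analysis.

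Our result bears on an earlier approach to the key threshold. Myhr \emph{et al.}~\cite{Myhr} noted that key distillation must first break the symmetric extendibility of the shared state. Khatri and L\"utkenhaus~\cite{KL} conjectured, on numerical evidence, that postselection on a code cannot do this above $(5-\sqrt5)/10$, and that consequently no key exists there. The consequence is true~\cite{SBE}, but the conjecture is false. Appendix~\ref{app:RM} gives a linear code that breaks symmetric extendibility above this error rate.

\section{Conclusion}

We have given an MDI-QDS protocol, with a finite-size security proof against general attacks, that tolerates more noise than any classical post-processing can tolerate for key distillation. For BB84 signals it raises the tolerable error rate from the $11\%$ of the original protocol, and the $20\%$ of key-based schemes, to $20.2\%$. Data that contain no distillable secrecy can therefore still support signatures. The exact threshold for signatures lies between $20.2\%$ and $25\%$ and remains open, as does the existence of short signatures above $20\%$.

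\appendix

\section{Estimation of the error pattern}
\label{app:est}

We use the usual entanglement-based description~\cite{Lo,Curty}. Each party prepares $(\ket{00}+\ket{11})/\sqrt2$, sends one qubit, and measures the other in the chosen basis. These measurements can be postponed until Eve has made all her announcements. Charlie's bit flips amount to a Pauli operator on his retained qubit. The bases are then independent of the joint state. Given the set of $3N$ selected rounds, its division into two samples and an ordered list of code rounds is therefore uniformly random and independent of the state.

The observables $Z\otimes Z$ and $X\otimes X$ commute, so they define a joint distribution of a bit error $t_i$ and a phase error $k_i$ on all selected rounds. Step (4) reveals $t_i$ on one sample and $k_i$ on the other. For $t,k\in\{0,1\}^N$, let $P(t,k)$ be the probability that step (4) is passed and the code rounds have error patterns $t$ and $k$. The function $P$ is invariant under permutations of the rounds.

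Fix all the errors, and fix the union of the code rounds with one sample. If the error fraction on the code rounds exceeds that on the sample by $\mu$, it exceeds the fraction on the union by $\mu/2$. By Hoeffding's inequality this has probability at most $e^{-N\mu^2/2}$. Let $P_{\rm bad}$ be the restriction of $P$ to patterns whose type (empirical distribution) is not admissible. Then
\begin{equation}\label{eq:bad}
\sum_{t,k}P_{\rm bad}(t,k)\le2e^{-N\mu^2/2}.
\end{equation}

\section{Proof of Proposition~\ref{prop:red}}
\label{app:red}

Give Eve a purification of the code rounds, including the transcript so far. On the event that step (4) is passed, the unnormalised state is $\sum_{t,k}\ket{B_{t,k}}\ket{\Theta_{t,k}}$, where
\[
\ket{B_{t,k}}=2^{-N/2}\sum_x(-1)^{k\cdot x}\ket{x}\ket{x\oplus t}
\]
and $\|\Theta_{t,k}\|^2=P(t,k)$. The outcomes $x$ for Alice and $x\oplus t$ for Charlie leave Eve with $2^{-N/2}\sum_k(-1)^{k\cdot x}\ket{\Theta_{t,k}}$.

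Fix the half of the blocks that Eve must guess, and let $\xi$ now denote Alice's $L/2$ words on that half. Give Eve the other words and the pattern $t$, which determines the groups that are used. Let $\iota_t(\xi)\in\{0,1\}^N$ repeat each bit of $\xi$ on the $\ell$ rounds of its group and be zero elsewhere. Everything that Eve learns after step (4) can be computed from these data and the string $b=x\oplus\iota_t(\xi)$. We give her $b$ in a coherent register, which she is free to measure. Her state is then
\[
\sum_k(-1)^{k\cdot\iota_t(\xi)}\Big(2^{-N/2}\sum_b(-1)^{k\cdot b}\ket{b}\Big)\ket{\Theta_{t,k}} .
\]
The vectors in parentheses are orthonormal. Up to an isometry depending only on $t$, she therefore holds
\begin{equation}
\ket{\psi^P_{t,\xi}}=\sum_k(-1)^{k\cdot\iota_t(\xi)}\sqrt{P(t,k)}\,\ket{k}.
\end{equation}
Her success probability is at most
\begin{equation}
f(P)=\max\sum_{(t,\xi,\sigma)}\Pr(\xi)\,\big\|(M^t_\sigma)^{1/2}\psi^P_{t,\xi}\big\|^2 .
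\end{equation}
The maximum is over one measurement $\{M^t_\sigma\}_\sigma$ for each $t$. The sum is over triples for which step (5) is passed and the mean penalty is at most $s$.

This defines $f$ for every nonnegative function $P$, with three properties.

(i) $f(P)\le\sum_{t,k} P(t,k)$.

(ii) If $P\le\lambda P'$, then $f(P)\le\lambda f(P')$. Indeed, $\psi^P_{t,\xi}=\sqrt\lambda\,K_t\psi^{P'}_{t,\xi}$ for a diagonal contraction $K_t$, and the operators $K_tM^t_\sigma K_t$ can be completed to a measurement.

(iii) If $P=P_1+\dots+P_J$ with disjoint supports, then $f(P)\le J\sum_if(P_i)$. This follows from $\psi^P=\sum_i\psi^{P_i}$ and the Cauchy--Schwarz inequality.

We now pass to independent rounds, in a direct version of the postselection technique~\cite{CKR}. There are at most $(N+1)^3$ types $p$, and $p^{\otimes N}$ gives its own type class probability at least $(N+1)^{-3}$~\cite{CT}. By permutation invariance, the restriction of $P$ to that class is at most $\nu_p(N+1)^3p^{\otimes N}$, where $\nu_p$ is its total weight. Apply (iii) first to $P_{\rm bad}$ and the remainder, and then to the admissible types. With (i), (ii) and~\eqref{eq:bad} we get
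\begin{equation}\label{eq:types}
f(P)\le4e^{-N\mu^2/2}+2(N+1)^6\max_{p\ {\rm adm.}}f(p^{\otimes N}).
\end{equation}

For $P=p^{\otimes N}$, Eve's state is a product over rounds. In a round with bit error $t_i$, her two possible normalised states have overlap $c_{t_i}$. Condition on which groups pass step (5). Each of them is either free of errors or wrong throughout, independently and with odds $[e_Z/(1-e_Z)]^\ell$. Eve thus holds $L/2$ independent copies of the block experiment, together with data that are independent of them.

Let $\rho_{\xi,\tau}$ be her state in one block, including $\tau$. For $\lambda>0$ put
\[
\varrho_\sigma=\mathbb{E}\big[e^{-\lambda\varphi(\sigma,\xi\oplus\tau)}\rho_{\xi,\tau}\big]\ge0 .
\]
For any measurement on one block, the penalty lies in $[0,1]$ and has mean at least $F$. Hoeffding's lemma gives $\sum_\sigma{\rm tr}\,M_\sigma\varrho_\sigma\le e^{-\lambda F+\lambda^2/8}$. By the duality theorem for optimal measurements~\cite{YKL}, the maximum of the left side equals ${\rm tr}\,Y$ for some $Y$ with $Y\ge\varrho_\sigma$ for all $\sigma$. Then $Y^{\otimes L/2}\ge\bigotimes_j\varrho_{\sigma_j}$. So for every joint measurement, the penalties $\varphi_j$ satisfy
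\[
\mathbb{E}\,e^{-\lambda\sum_j\varphi_j}\le e^{(L/2)(-\lambda F+\lambda^2/8)} .
\]
Markov's inequality with $\lambda=4(F-s)$ gives $f(p^{\otimes N})\le e^{-L(F-s)^2}$. Inserting this in~\eqref{eq:types} completes the proof.

\section{Proof of Proposition~\ref{prop:code}}
\label{app:code}

\subsection{The words}

For every even $r\ge6$ and $n=2^r$, the Goethals code is a binary code of length $n$ with $2^{n-3r+1}$ words, all of even weight, and minimum distance 8~\cite{Goethals}. Let $\cG$ be this code for $r=18$. Let $\cH$ be the set of words at distance 4 from some codeword, and put $\cW=\cG\cup\cH$. All words of $\cW$ have even weight, and none is at distance 2 from a codeword. Set $\omega=1$ on $\cG$ and $\omega=256$ on $\cH$. Alice's distribution is $a=\omega/\Omega$, where $\Omega=\sum_x\omega(x)$.

For $v\in\cH$, let $\Gamma(v)$ be the set of codewords at distance 4 from $v$. Put $D_v=|\Gamma(v)|$, $S_1=\sum_vD_v$ and $S_2=\sum_vD_v^2$. We have $S_1=|\cG|\binom n4$ and $|\cH|\le2^{n-1}$. The Cauchy--Schwarz inequality gives
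\begin{equation}\label{eq:S}
\frac{S_2}{S_1}\ge\frac{S_1}{2^{n-1}}=\frac4{n^3}\binom n4\ge\frac{n-6}6>43689 .
\end{equation}
Distinct words of $\Gamma(v)$ are at distance exactly 8. Conversely, two codewords at distance 8 have $\binom84=70$ \emph{midpoints}, at distance 4 from both, and all of these lie in $\cH$. The number $T$ of ordered pairs of codewords at distance 8 therefore satisfies
\begin{equation}\label{eq:T}
T=(S_2-S_1)/70\le S_2/70 .
\end{equation}

\subsection{The penalty}

Let $\beta_v=\frac34\gamma^4D_v$. For $x,y,y'\in\cW$, define weights $w_x(y,y')=w_x(y',y)$ by three rules, where $g,g'\in\cG$ and $v\in\cH$:

(a) $w_v(g,g)=1$ if $g\in\Gamma(v)$;

(b) $w_x(g,v)=\beta_v$ if $g\in\Gamma(v)$ and $x\ne v$;

(c) $w_x(g,g')=1$ if $d(g,g')=8$ and $x$ is not a midpoint of $g$ and $g'$.

\noindent All other weights are zero. For $y\in\cW$ put
\begin{equation}\label{eq:pen}
\tilde\varphi(x,y)=\sum_{y'\in\cW}w_x(y,y')\,\frac{R^{[d(x,y')-d(x,y)]/2}}{\sqrt{\omega(y)\omega(y')}},
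\end{equation}
and put $\tilde\varphi(x,y)=0$ for $y\notin\cW$. The penalty $\varphi$ is $\tilde\varphi$ divided by its maximum. We compare the two means of $\tilde\varphi$.

\subsection{Eve's mean penalty}

Penalties are nonnegative, so we may keep only the event $\tau=0$. It has probability at least $1-nR>1-2\times10^{-5}$. On this event Charlie's word is $y=\xi$, and Eve holds a product state that depends on $y$. States with overlap $c_0^\ell\ge\gamma$ can be made from states with overlap $\gamma$, by an isometry that splits off a factor with overlap $\gamma/c_0^\ell$. We may therefore assume that she holds states $\psi_y$ with $\langle\psi_y|\psi_{y'}\rangle=\gamma^{d(y,y')}$.

Let $\{M_x\}_{x\in\cW}$ be her measurement. Put $u_x(y)=M_x^{1/2}\psi_y$ and $\pi(x|y)=\|u_x(y)\|^2$. Since $\sum_xM_x=I$,
\begin{equation}\label{eq:gram}
\sum_{x}\langle u_x(y)|u_x(y')\rangle=\gamma^{d(y,y')} .
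\end{equation}
In $\omega(y)\tilde\varphi(x,y)$, the factor that multiplies $w_x(y,y')$ turns into its reciprocal when $y$ and $y'$ are exchanged. The inequality of arithmetic and geometric means gives
\begin{align}
&\sum_{x,y}\omega(y)\tilde\varphi(x,y)\,\pi(x|y)\nonumber\\
&\qquad\ge V:=\sum_{x,y,y'}w_x(y,y')\sqrt{\pi(x|y)\pi(x|y')} .\label{eq:V}
\end{align}
To bound $V$ from below, expand a sum of squares:
\begin{align*}
0&\le\sum_{v\in\cH}\Big\|\sum_{g\in\Gamma(v)}u_v(g)-\beta_vu_v(v)\Big\|^2\\
&=\sum_v\sum_{g\in\Gamma(v)}\pi(v|g)+\sum_v\beta_v^2\,\pi(v|v)\\
&\quad-2\sum_v\beta_v\sum_{g\in\Gamma(v)}{\rm Re}\,\langle u_v(g)|u_v(v)\rangle\\
&\quad+\sum_{d(g,g')=8}\ \sum_{v\ \rm midpoint}\langle u_v(g)|u_v(g')\rangle .
\end{align*}
The first term is the type (a) part of $V$. The second is at most $\sum_v\beta_v^2$. In the third, \eqref{eq:gram} replaces each inner product by $\gamma^4$ minus the terms with $x\neq v$. In the fourth, it replaces each inner sum by $\gamma^8$ minus the terms in which $x$ is not a midpoint. By the Cauchy--Schwarz inequality, these two remainders are bounded in modulus by the type (b) and type (c) parts of $V$. Hence
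\[
0\le V+\sum_v\beta_v^2-2\gamma^4\sum_v\beta_vD_v+T\gamma^8 .
\]
With the value of $\beta_v$ and~\eqref{eq:T}, this gives
\[
V\ge\Big(\frac32-\frac9{16}-\frac1{70}\Big)\gamma^8S_2>0.9232\,\gamma^8S_2 .
\]
By~\eqref{eq:V}, Eve's mean of $\tilde\varphi$ is at least $\Pr(\tau=0)V/\Omega$, and so at least
\begin{equation}\label{eq:F}
0.923\,\gamma^8S_2/\Omega .
\end{equation}

\subsection{Alice's mean penalty}

An error pattern of weight $j$ has probability at most $R^j$. By~\eqref{eq:pen}, Alice's mean of $\tilde\varphi$ is at most $U/\Omega$, where
\[
U=\sum_{x,y,y'}w_x(y,y')\,\frac{\omega(x)\,R^{[d(x,y)+d(x,y')]/2}}{\sqrt{\omega(y)\omega(y')}} .
\]
The type (a) terms sum to $256R^4S_1$.

For the other terms, fix $y$ and $y'$ at distance $\delta\in\{4,8\}$. The exponent of $R$ is $\delta/2+j$, where $j$ counts the positions at which $y$ and $y'$ agree and $x$ differs from them. For each $j\ge1$ there are at most $2^{\delta-1}\binom nj$ such words $x$ of even weight. The sum of $\omega(x)R^j$ over all $x$ with $j\ge1$ is therefore at most $2^{\delta-1}\epsilon$, where, by~\eqref{eq:cond},
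\[
\epsilon=256\,[(1+R)^n-1]<0.005 .
\]
Words with $j=0$ lie between $y$ and $y'$. Recall that no word of $\cW$ is at odd distance, or at distance 2, from a codeword. The only such words with nonzero weight $w_x$ are thus $x=g$ in type (b), and $x=g$ or $g'$ in type (c). All of these have $\omega(x)=1$. We obtain
\[
U\le256R^4S_1+\frac{2R^2(1+8\epsilon)}{16}\sum_v\beta_vD_v+TR^4(2+128\epsilon).
\]
Now use $R^4\le13\gamma^8$, together with \eqref{eq:S} and~\eqref{eq:T}:
\begin{align*}
\frac{U}{\gamma^8S_2}&\le\frac{256\cdot13}{43689}+\frac{1.5\cdot1.04\sqrt{13}}{16}+\frac{13\cdot2.64}{70}\\
&<0.0762+0.3516+0.4903<0.919 .
\end{align*}
Alice's mean is therefore at most $0.919\,\gamma^8S_2/\Omega$, which is less than~\eqref{eq:F}. Dividing both bounds by $\max\tilde\varphi$ gives $E<F$ and proves the proposition.

\section{Calculation of the tolerable error rates}
\label{app:num}

\subsection{BB84 signals}

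For $q=0.202$ and $\ell=17$, Eq.~\eqref{eq:Rg} gives $R=(0.202/0.798)^{17}$. This lies between $1.23\times2^{-34}$ and $1.24\times2^{-34}$. Also
\[
\frac{R^4}{\gamma^8}=\Big(\frac{0.202\cdot0.798}{0.394^2}\Big)^{68}<1.0384^{68}<12.97 .
\]
So~\eqref{eq:cond} holds.

For the size of the gap, note that~\eqref{eq:pen} has at most $n^8=2^{144}$ nonzero terms. Each is at most $R^{-4}<2^{136}$, since $\beta_v<1$. Moreover $\gamma^8>2^{-140}$, and \eqref{eq:S} with $\Omega\le256\cdot2^{n-1}$ gives $S_2/\Omega>43689^2/256>2^{22}$. Since $0.923-0.919>2^{-8}$, we have $\Delta\ge2^{-406}$.

\subsection{Six-state signals}

The parties now also use the $Y$ basis and select a third sample of $N$ rounds, which reveals $t_i\oplus k_i$. They abort unless all three error fractions lie within $\mu$ of $Q$. Call $p$ admissible if $e_Z$, $e_X$ and $e_Y=p_{01}+p_{10}$ all lie within $2\mu$ of $Q$, and put $q=Q+2\mu$. Appendix~\ref{app:est} then applies with six one-sided estimates in place of two. The terms $e^{-N\mu^2/2}$ and $e^{-2N\mu^2}$ in our bounds acquire a factor 3, and nothing else changes.

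Here $c_0=(1-e_X-e_Y)/(1-e_Z)$. As $\mu\to0$, we may take $R$ and $\gamma$ arbitrarily close to $[Q/(1-Q)]^\ell$ and $[(1-2Q)/(1-Q)]^\ell$. For $\ell=25$ and $Q\le0.2786$, these limiting values satisfy $R<0.81\times2^{-34}$ and
\[
\frac{R^4}{\gamma^8}\le\Big(\frac{0.2786\cdot0.7214}{0.4428^2}\Big)^{100}<1.0251^{100}<12 .
\]
So~\eqref{eq:cond} holds for all sufficiently small $\mu$.

\section{Breaking symmetric extendibility with a linear code}
\label{app:RM}

Ref.~\cite{KL} considers copies of the depolarised Bell state with error rate $Q$. One party postselects on a code, and one asks whether the resulting state has a symmetric extension to a copy of that party. Let $C$ be the Reed--Muller code ${\rm RM}(3,6)$, and postselect on $C$ with every coordinate repeated $\ell$ times. Distances below are measured in $C$. Take $Q=(5-\sqrt5)/10$, so that $R=[Q/(1-Q)]^\ell$ and $\gamma=[(1-2Q)/(1-Q)]^\ell$ satisfy $R=\gamma^2$.

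Suppose that an extension exists. Eve, who holds the purification, can prepare the extending system and measure it. Her outcome $x\in C$ then has the same joint distribution with the other party's word $y$ as the postselecting party's outcome has. For $y\in C$ this distribution is proportional to $R^{d(x,y)}$. The event that the other party has $y$ and there is no error has weight 1 in the same units, and it leaves Eve with $\psi_y$. In the notation of Appendix~\ref{app:code}, it follows that
\[
\|u_x(y)\|\le\gamma^{d(x,y)}\qquad(x,y\in C).
\]
Let $\ell\to\infty$, so that $\gamma\to0$. Words $x$ that do not lie between $y$ and $y'$ then contribute $o(\gamma^{d(y,y')})$ to~\eqref{eq:gram}.

The code $C$ contains the indicator of every affine 3-flat of $\mathbb F_2^6$. The codewords supported within a 3-flat are zero and the flat itself. Those supported within a 4-flat are zero, the flat, and its 30 hyperplanes~\cite{Goethals}. Choose $x\in C$ and a class $z_1,\dots,z_8$ of parallel 3-flats uniformly at random, in random order. In~\eqref{eq:gram}, the two ends of a pair at distance 8 enter symmetrically. For a pair that differs by a 4-flat, $x$ is uniform over the 30 midpoints, and each end contributes at most $\gamma^{16}$ in modulus. Hence, for $i\ne j$,
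\begin{align*}
\mathbb{E}\,{\rm Re}\,\langle u_x(x\oplus z_i)|u_x(x)\rangle&=\big(\tfrac12+o(1)\big)\gamma^8,\\
\mathbb{E}\,{\rm Re}\,\langle u_x(x\oplus z_i)|u_x(x\oplus z_j)\rangle&\le\big(\tfrac3{30}+o(1)\big)\gamma^{16}.
\end{align*}
It follows that
\begin{align*}
0&\le\mathbb{E}\Big\|\sum_{i=1}^8u_x(x\oplus z_i)-4\gamma^8u_x(x)\Big\|^2\\
&\le\big(8+\tfrac{56}{10}-32+16+o(1)\big)\gamma^{16},
\end{align*}
and the last expression is negative for large $\ell$. So for large $\ell$ no extension exists. Extendible states form a closed set, so for such an $\ell$ none exists at slightly larger $Q$ either.

\end{document}
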